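# A one-step induction for MaxCover with bounded frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron and Faliszewski proved that if every element lies in at most $p$ sets, then the $\lceil 2pK/(1-\beta)+K\rceil$ largest sets contain a $\beta$-approximate solution to MaxCover with budget $K$. The known proofs convert an optimal solution into one that uses only large sets, either by successive exchanges or by random sampling. We give a one-paragraph proof that needs no such conversion. It is an induction on the budget, and its only tool is the pigeonhole principle. A separate double count determines the exact worst-case ratio obtained from the $t$ largest sets.

## 1. The theorem and its known proofs

An instance of MaxCover consists of a family $\mathcal S$ of $m$ subsets of an $n$-element universe and a budget $K\ge1$. The goal is to cover as many elements as possible with at most $K$ sets. Throughout, **every element lies in at most $p$ sets**, where $p\ge 1$.

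For an integer $t\ge K$, the *top-$t$ algorithm* forms the *pool* $\mathcal A$ of the $t$ largest sets, breaking ties arbitrarily. It tries every $K$ sets from the pool and returns the best choice. This takes time $\binom tK\operatorname{poly}(n,m)$. If $m\le t$, nothing is discarded and the search is exact, so we assume $m>t$.

The main theorem of Skowron and Faliszewski is the following.

> **Theorem A** ([1, Theorem 6]). Let $0<\beta<1$ and $t=\lceil 2pK/(1-\beta)+K\rceil$. The top-$t$ algorithm returns a $\beta$-approximate solution in time $\binom tK\operatorname{poly}(n,m)$.

### Previous work

Marx [2] had earlier given an FPT approximation scheme for the special case of covering edges of a graph by vertices. Theorem A has since been reproved and sharpened several times. Write $\varepsilon=1-\beta$.

| Source | Sufficient pool size | Method |
|---|---|---|
| Skowron and Faliszewski [1] | $\lceil 2pK/\varepsilon+K\rceil$ | successive exchanges |
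| Skowron [3, Theorem 1], for a class of submodular functions | $\lceil pK/\varepsilon+K\rceil$ | successive exchanges |
| Manurangsi [4], for $p=2$ | $\lceil K/\varepsilon\rceil+K$ | random replacement |
| McGregor, Tench and Vu [5, Lemma 11] | $\lceil pK/\varepsilon\rceil$ | random replacement |
| Sellier [6, Theorem 6], for $p\ge2$, as a case of a matroid theorem | $K\lceil (p-1)/\varepsilon\rceil$ | negatively correlated sampling |

The simplest complete proofs for general $p$ that I know are those in [3] and [5]. Both fix an optimal solution and replace all its members outside the pool.

- The exchange proof [3] builds a sequence of hybrid solutions, each time choosing the best unused replacement. It bounds the loss in each exchange by averaging over the unused pool members, and then sums the losses.
- The sampling proof [5] draws all the replacements at once. It bounds their expected overlap with the retained sets. It then separately bounds their overlap with one another, using second-order inclusion–exclusion and the probability that two given sets are both drawn.

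Inamdar et al. [7, Section 2.2] use induction on the budget to analyse a different algorithm, which branches on residual instances. Their search tree has up to $(pK/\varepsilon)^K$ leaves, whereas the binomial coefficient in Theorem A is $(O(p/\varepsilon))^K$. Their argument therefore does not give Theorem A.

### What is new

1. **A simpler proof of Theorem A** (Section 2). It applies to the same algorithm, with the same running time and arbitrary tie-breaking. It also gives the smaller pool size of [5]. The idea is to keep the pool fixed, vary the budget, and compare only optimal *values*. The pigeonhole step itself is not new: it occurs inside the exchange proofs [1, 3].
2. **The exact worst-case ratio of the top-$t$ algorithm** (Section 3), namely
$$\frac{t-1}{t-1+(p-1)(K-1)}.$$
For MaxCover this improves every bound in the table. I am not aware of an earlier determination of this ratio. The proof of Theorem A does not use it.

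## 2. The proof

Let $\mathrm{OPT}_k$ be the largest number of elements covered by at most $k$ sets of $\mathcal S$. Let $\mathrm{ALG}_k$ be the same quantity for the pool $\mathcal A$. The top-$t$ algorithm covers $\mathrm{ALG}_K$ elements.

**Theorem 1.** *Let $t>p$ and $q=1-p/t$. Then $\mathrm{ALG}_k\ge q^k\,\mathrm{OPT}_k$ for every $k\ge0$.*

**Proof.** We use induction on $k$. Take an optimal solution for budget $k$. If it lies in the pool, as it does for $k=0$, we are done. Otherwise it contains a set $B\notin\mathcal A$, and so $\mathrm{OPT}_k\le \mathrm{OPT}_{k-1}+|B|$. Let $U$ be a union of at most $k-1$ pool sets with $|U|=\mathrm{ALG}_{k-1}$. Each element of $U$ lies in at most $p$ of the $t$ pool sets, so some pool set $S$ contains at most $(p/t)|U|$ of these elements. Since $|S|\ge|B|$,
$$
\mathrm{ALG}_k\;\ge\;|U\setminus S|+|S|\;\ge\;q\,\mathrm{ALG}_{k-1}+|B|\;\ge\;q^k\bigl(\mathrm{OPT}_{k-1}+|B|\bigr)\;\ge\;q^k\,\mathrm{OPT}_k .\qquad\blacksquare
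$$

**Proof of Theorem A.** Every $t\ge pK/(1-\beta)$, including the one in Theorem A, satisfies $t>p$ and
$$(1-p/t)^K\ge 1-pK/t\ge\beta .$$
Apply Theorem 1 with $k=K$. $\blacksquare$

### Why less work is needed

The optimal solution contributes only one number, $|B|$. The set $U$ comes from the algorithm's own best solution for budget $k-1$, and it need not be related to that optimal solution. Hence there are no hybrid solutions to construct and no retained sets to protect.

There is also only one overlap to estimate, that of a single set $S$ with $U$. This replaces both expectation calculations of the sampling proof. We do not even need $S$ to be unused, since $U\cup S$ is a union of at most $k$ pool sets in any case.

**Remark (more general objectives).** The proof is unchanged for nonnegative element weights, with $|\cdot|$ read as total weight. It also proves [3, Theorem 1]. That theorem concerns nonnegative monotone submodular functions $v$ on a ground set $X$ that satisfy
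$$\sum_{x\in X}\bigl(v(C)+v(\{x\})-v(C\cup\{x\})\bigr)\le p\,v(C)\qquad\text{for all }C\subseteq X.$$
The pool consists of the $t$ elements with the largest singleton values. By subadditivity every summand is nonnegative, so some pool element $x$ has $v(C\cup\{x\})\ge q\,v(C)+v(\{x\})$. Subadditivity also gives $\mathrm{OPT}_k\le\mathrm{OPT}_{k-1}+v(\{b\})$ for each member $b$ of an optimal solution. These are the two inequalities the induction uses.

## 3. The exact ratio

Skowron and Faliszewski [1, Proposition 7] gave examples showing that their bound on the loss is tight up to a constant factor. The next theorem closes the gap.

**Theorem 2.** *Let $t\ge K$ and $t>p$. Then*
$$
\mathrm{OPT}_K\le\left(1+\frac{(p-1)(K-1)}{t-1}\right)\mathrm{ALG}_K .
$$
*For all such $p,K,t$ the factor is best possible, whatever rule is used to break ties.*

**Proof of the bound.** Let $s$ be the smallest size of a pool set. If an optimal solution has $j$ members in the pool, then
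$$
\mathrm{OPT}_K\le \mathrm{ALG}_j+(K-j)s. \tag{1}
$$
If $j=0$, then (1) also holds with $j=1$, because $\mathrm{ALG}_1\ge s$. If (1) holds with $j=K$, we are done. So assume that (1) holds with $1\le j<K$.

Choose $j$ pool sets that cover $\mathrm{ALG}_j$ elements. Add $K-j$ further pool sets greedily, each time taking an unchosen set that covers the most new elements. Let $U$ be the final union and let $g$ be the average gain in the greedy steps, so that
$$
|U|=\mathrm{ALG}_j+(K-j)g. \tag{2}
$$
Each of the $t-K$ unchosen pool sets $S$ was available at every step and would have added at least $|S\setminus U|$ elements. Hence $|S\setminus U|\le g$.

Now bound the total size of the pool in two ways:
$$
\mathrm{ALG}_j+(t-j)s\;\le\;\sum_{S\in\mathcal A}|S|\;\le\;p|U|+(t-K)g .
$$
The left inequality separates the first $j$ sets from the others. The right inequality counts incidences inside and outside $U$. Eliminating $\mathrm{ALG}_j$ by (2) gives
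$$(t-j)(s-g)\le(p-1)|U|.$$
Together with (1) and (2), this yields
$$
\mathrm{OPT}_K\le |U|+(K-j)(s-g)\le\left(1+(p-1)\frac{K-j}{t-j}\right)|U| .
$$
Finally, $|U|\le\mathrm{ALG}_K$, and $\frac{K-j}{t-j}\le\frac{K-1}{t-1}$ because $1\le j<K\le t$.

**Proof of tightness.** If $p=1$ or $K=1$, the factor is $1$. Otherwise take the following sets:

- the set $H=\mathbb Z_{t-1}$;
- the $t-1$ cyclic intervals of length $p-1$ in $H$;
- $K-1$ pairwise disjoint sets, each consisting of $p-1$ elements outside $H$.

Every element lies in at most $p$ sets. The set $H$ and its intervals form a valid pool, for which $\mathrm{ALG}_K=t-1$. The set $H$ and the $K-1$ outside sets cover everything, so $\mathrm{OPT}_K=t-1+(p-1)(K-1)$. Thus equality holds.

To force this pool under every tie-breaking rule, replace each element by $M$ copies and then delete one element from each outside set. The ratio tends to the same value as $M\to\infty$. $\blacksquare$

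Consequently, a pool size $t\ge\max(K,p+1)$ guarantees a $\beta$-approximation **if and only if**
$$
t\;\ge\;1+\frac{\beta}{1-\beta}\,(p-1)(K-1).
$$

## Appendix. The companion result on uncovered elements

Skowron and Faliszewski also give a randomized scheme for minimizing the number of uncovered elements [1, Theorem 13]. For completeness, we show that it too follows by a short induction on the budget. The algorithm and the key observation are theirs.

For a subfamily $P$, define $\mathrm{Search}(k,P)$ as follows. If $k=0$ or $P$ covers everything, return $P$. Otherwise choose a uniformly random uncovered element $e$, and call $\mathrm{Search}(k-1,P\cup\{S\})$ for each set $S\ni e$. Return the best among $P$ and the results of these calls.

Let $u=n-\mathrm{OPT}_K$, fix $\gamma>1$, and put $r=1-1/\gamma$. A call *succeeds* if its output leaves at most $\gamma u$ elements uncovered.

**Claim.** *If adding at most $k$ sets to $P$ can leave at most $u$ elements uncovered, then $\mathrm{Search}(k,P)$ succeeds with probability at least $r^k$.*

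**Proof.** Suppose $P$ leaves $x$ elements uncovered. If $x\le\gamma u$, as it must when $k=0$, success is certain. Otherwise the additional sets cover at least $x-u>rx$ of these elements. So with probability at least $r$, one of those sets, $S$, contains $e$. By induction, the call on $P\cup\{S\}$ then succeeds with probability at least $r^{k-1}$. $\blacksquare$

A run of $\mathrm{Search}(K,\varnothing)$ takes time $p^K\operatorname{poly}(n,m)$. For $0<\delta<1$, the best of $\lceil r^{-K}\ln(1/\delta)\rceil$ independent runs is therefore a $\gamma$-approximation with probability at least $1-\delta$, as stated in [1].
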